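\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfN}{\mathsf N}
\newcommand{\pa}{\psi^{\mathrm a}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\enorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
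\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Gross--Pitaevskii equation with Dirichlet conditions]
{Semiclassical limit of the Gross--Pitaevskii equation on domains
with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical Gross--Pitaevskii equation with Dirichlet
boundary conditions on a smooth bounded domain, an exterior domain or a
half-space, in dimensions two and three. For well-prepared data of any
size we justify the WKB expansion, boundary layer included, to every
order. The result holds on each time interval on which the limiting
Euler flow is smooth and has no vacuum, and it shows that no vortex is
created during that time. This answers a question left open by Chiron
and Rousset, which Gui and Zhang had settled for small data in a
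half-space. For data containing only the leading boundary layer, the
wave function converges in $L^2$ after a phase shift of order one, which
is generated at the wall. An example shows that this shift cannot be
omitted.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A superfluid in a container, or flowing past a solid obstacle, is
commonly described by the Gross--Pitaevskii equation
\begin{equation}\label{eq:GP}
 i\eps\partial_t\psi+\frac{\eps^2}{2}\Delta\psi=(|\psi|^2-1)\psi
 \quad\text{in }\Omega,\qquad
 \psi=0\quad\text{on }\Sigma:=\partial\Omega,
\end{equation}
where the healing length $\eps$ is small. The ansatz
$\psi\approx\sqrt\rho\,e^{iS/\eps}$ leads formally to the Euler equations
for a compressible potential flow with an impermeable wall,
\begin{equation}\label{eq:Euler}
 \partial_tS+\tfrac12|\nabla S|^2+\rho-1=0,\qquad
 \partial_t\rho+\dv(\rho\nabla S)=0,\qquad
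 \partial_\nu S|_\Sigma=0.
\end{equation}
The Dirichlet condition is thus expected to turn into a Neumann
condition. The transition takes place in a layer of width $\eps$, across
which the density drops from $\rho$ to zero.

In the absence of a boundary, the WKB approximation was justified by
G\'erard~\cite{G93} for analytic data and by Grenier~\cite{G98} for
Sobolev data; see~\cite{AC09} for non-zero conditions at infinity. When
\eqref{eq:GP} is equipped with the Neumann condition instead, Lin and
Zhang~\cite{LZ06} proved convergence of the density and the current in a
planar exterior domain, and Chiron and Rousset~\cite{CR09} justified the
full expansion in a half-space. The boundary layer is small in that case.

For the Dirichlet condition the layer has size one and the amplitude
vanishes at the wall. Pham, Nore and Brachet~\cite{PNB05} analysed it
formally for the flow past a disk, and the justification of the expansion
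was left open in~\cite{CR09}. The strongest result we know is due to Gui
and Zhang~\cite{GZ22}. They treat the three-dimensional half-space,
assume that the leading amplitude and phase are small perturbations of
the constant state in high Sobolev norms, and describe their theorem as a
partial solution of the problem. To our knowledge, both large data and
curved walls have remained open. We settle these cases here.

Our starting point is a recent paper of Lotoreichik and Post~\cite{LP25}
on a linear problem. They show that the Dirichlet Laplacian with a
potential $\eps^{-2}V(\dist(\cdot,\Sigma)/\eps)$ converges to a Robin
Laplacian if $V$ is resonant, extending a one-dimensional theorem of
\v Seba~\cite{S85}. Their idea is to identify the two form domains
through multiplication by the scaled resonant solution. The singular
terms then cancel exactly and need not be estimated
\cite[Lemma~3.3]{LP25}. We observe that the Gross--Pitaevskii layer
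generates its own resonant potential. We use an identification operator
of the same kind, which now moves with the flow, and obtain an energy
identity in which the steep gradient of the layer does not occur.

Several other ingredients are borrowed. Division by a positive profile is
known in static Ginzburg--Landau theory from the work of Lassoued and
Mironescu~\cite{LM99}. Modulated energies go back to Brenier~\cite{B00}
and are used in~\cite{LZ06} and, in linearised form, in~\cite{CR09}. In
the half-space, an expansion of the type constructed below appears
in~\cite{GZ22}. We control higher norms by an energy for the time
derivative, in the spirit of~\cite{PTV17}.

\subsection{The resonant profile in one dimension}
For $a>0$ the function
\begin{equation}\label{eq:cA}
 \cA(Z):=a\tanh(aZ)\qquad\text{solves}\qquad
 \tfrac12\cA''=(\cA^2-a^2)\cA,\quad\cA(0)=0.
\end{equation}
Equivalently, $\cA$ is a bounded solution of the Dirichlet problem
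$-\cA''+V\cA=0$ with $V(Z)=-2a^2\sech^2(aZ)$. This is the resonance
condition of~\cite{S85,LP25}, except that $V$ decays exponentially and is
not compactly supported. It explains the Neumann condition
in~\eqref{eq:Euler}. In our setting $a=\sqrt\rho$ depends on time and on
the point of the wall. The layer lacks the mass
$\eps\int_0^\infty(a^2-\cA^2)\,dZ=\eps a$ per unit area, and changes of
this deficit emit sound into the bulk.

\subsection{Main results}
Let $d\in\{2,3\}$. The set $\Omega\subset\R^d$ is either a bounded or
exterior domain with compact $C^\infty$ boundary, or a half-space. Put
$r:=\dist(\cdot,\Sigma)$, so that $\partial_r=-\partial_\nu$ on $\Sigma$.
If $\Sigma$ is compact, we fix $\delta>0$ such that $\{r<2\delta\}$ is a
tubular neighbourhood, and a function
$\chi\in C_c^\infty([0,\delta);[0,1])$ equal to one near zero. For the
half-space we put $\delta=\infty$ and $\chi\equiv1$. We write
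\[
 \cH:=C^\infty([0,T];H^\infty(\Omega)),\qquad
 \cH_\Sigma:=C^\infty([0,T];H^\infty(\Sigma)).
\]

\begin{hypothesis}\label{hyp}
The pair $(\rho,S)$ is a smooth real solution of~\eqref{eq:Euler} on
$[0,T]\times\overline\Omega$ with $\inf\rho>0$. Moreover, $\rho-1$ and
$\nabla S-u_\infty$ belong to $\cH$ for some constant vector $u_\infty$.
\end{hypothesis}

On a bounded domain the last requirement follows from smoothness. For
local existence of such flows from compatible data
see~\cite{Sch86,LZ06,CR09}. We put no restriction on $T$, on the size of
the solution or on the Mach number. Throughout,
\[
 a:=\sqrt\rho,\qquad u:=\nabla S,\qquad D:=\partial_t+u\cdot\nabla.
\]
Let $\sfJ_\eps$ be multiplication by
$\tau_\eps:=1-\chi(r)\bigl(1-\tanh(ar/\eps)\bigr)$, and set
\begin{equation}\label{eq:Psi}
 A_0:=\tau_\eps a,\qquad
 \Psi_\eps:=\sfJ_\eps\bigl(ae^{iS/\eps}\bigr)=A_0e^{iS/\eps}.
\end{equation}
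By a \emph{solution} of~\eqref{eq:GP} we mean one for which
$\psi-\Psi_\eps$ is continuous in time with values in $H^2\cap H^1_0$ and
continuously differentiable with values in $L^2$. The sound emitted by
the layer is described by the acoustic operator
\[
 \sfL\theta:=\partial_t(D\theta)+\dv(u\,D\theta)-\dv(\rho\nabla\theta)
\]
and the Neumann problem
\begin{equation}\label{eq:theta}
 \sfL\theta=0\quad\text{in }\Omega,\qquad
 \partial_r\theta=g_0:=\frac{\Delta_\Sigma S-\partial_r^2S}{2\sqrt\rho}
 \quad\text{on }\Sigma,
\end{equation}
where $\Delta_\Sigma$ is the Laplace--Beltrami operator. By
Lemma~\ref{lem:acoustic}, this problem has real solutions in $\cH$. It
also has a weak solution $\theta_*$ with zero Cauchy data and
$(\theta_*,D\theta_*)\in C([0,T];H^1\times L^2)$.

\begin{maintheorem}[well-prepared data]\label{thm:A}
Assume Hypothesis~\ref{hyp}. Let $\theta\in\cH$ be a real solution
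of~\eqref{eq:theta} and let $n\ge8$ be an integer. There are
$C,\eps_0>0$ and a finite WKB expansion $\pa=Ae^{iS_\eps/\eps}$, given by
Proposition~\ref{prp:app}, with the following property. Suppose that
$\eps<\eps_0$ and
\[
 \norm{w_0}_{H^3(\Omega)}\le\eps^n,\qquad
 w_0=\Delta w_0=0\quad\text{on }\Sigma.
\]
Then~\eqref{eq:GP} has a unique solution on $[0,T]$ with initial value
$\pa(0)+w_0$, and
\begin{equation}\label{eq:A1}
 \sup_{0\le t\le T}\Bigl(\norm{\psi-\pa}_{H^3(\Omega)}
 +\Bigl\|\frac{\psi}{\pa}-1\Bigr\|_{L^\infty(\Omega)}\Bigr)
 \le C\eps^{n-7}.
\end{equation}
In particular, $\psi$ has no zero in $\Omega$, and uniformly on
$[0,T]\times\Omega$
\begin{equation}\label{eq:A2}
 \psi=e^{i\theta}\,\Psi_\eps\,\bigl(1+O(\eps)\bigr).
\end{equation}
\end{maintheorem}

The error in~\eqref{eq:A2} is relative, so the formula describes $\psi$
right up to the wall. We have not tried to optimise the loss of seven
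powers of $\eps$. The second result needs no correctors in the initial
value.

\begin{maintheorem}[data with the leading layer only]\label{thm:B}
Assume Hypothesis~\ref{hyp}. Let $\psi_\eps$ be the solution
of~\eqref{eq:GP} with initial value $\Psi_\eps(0)+p_\eps$, where
$p_\eps\in H^2\cap H^1_0$ and $\norm{p_\eps}_{H^1}=o(\eps)$. Let
$I_\eps\subset[0,T]$ be its maximal interval of existence. Then, as
$\eps\to0$,
\[
 \sup_{t\in I_\eps}\Bigl(
 \norm{\psi_\eps-e^{i\theta_*}\Psi_\eps}_{L^2(\Omega)}
 +\Bigl\|\frac{|\psi_\eps|^2-|\Psi_\eps|^2}{\eps}+D\theta_*
 \Bigr\|_{L^2(\Omega)}\Bigr)\to0.
\]
If $d=2$, then $I_\eps=[0,T]$ for all small $\eps$.
\end{maintheorem}

For $d=3$ we do not prove that $I_\eps=[0,T]$ in Theorem~\ref{thm:B},
whereas in Theorem~\ref{thm:A} existence is part of the conclusion in
both dimensions. Section~\ref{sec:ex} shows that the factor
$e^{i\theta_*}$ is necessary.

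\section{Preliminaries}

We write $\norm\cdot$ for the norm of $L^2(\Omega)$ and $\partial^\alpha$
for derivatives in $(t,x)$. The parameter $\eps$ is always small.
Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\eps$ or
on $t\in[0,T]$.

\subsection{Tubular coordinates and two-scale functions}
A point with $r<\delta$ has coordinates $(s,r)$, where $s\in\Sigma$ is
the nearest boundary point. We put $Z=r/\eps$ and denote
$\partial_Z$ by a prime.

\begin{definition}
A \emph{profile} is a smooth function $G(t,s,r,Z)$, $Z\ge0$, such that
every derivative of $G$, multiplied by any power of $Z$, is bounded in
$L^2(\Sigma)$ uniformly in $(t,r,Z)$. If $\delta<\infty$, we also require
that $G$ vanish for $r$ near $\delta$. We call $G(t,s,Z)$ a
\emph{boundary profile} if $\chi G$ is a profile. The class $\cO_k$
consists of the finite sums
\[
 U=\sum_{j\ge k}\eps^j\bigl(F_j(t,x)+G_j(t,s,r,r/\eps)\bigr),
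 \qquad F_j\in\cH,\quad G_j\text{ profiles}.
\]
The polynomial $\sum_j\eps^jF_j$ is the \emph{outer part} of $U$. We call
$F_k$ the \emph{outer symbol} and $G_k|_{r=0}$ the \emph{inner symbol} of
$U\in\cO_k$. The class $\cO^{\rm b}$ is defined like $\cO_0$, with
$L^\infty$ replacing $L^2$ in the conditions on $F_j$ and $G_j$.
\end{definition}

The outer part is determined by $U$, since the terms $G_j$ are
$O(\eps^\infty)$ at each interior point. The inner symbol is then
determined by the limit of $\eps^{-k}U$ at $r=\eps Z$. Note that $a$, $u$
and $A_0$ belong to $\cO^{\rm b}$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item We have $\cO^{\rm b}\cO_k\subset\cO_k$ and
$\cO_k\cO_l\subset\cO_{k+l}$. The operators $\partial_t$ and $D$ preserve
$\cO_k$, and $\nabla$ maps $\cO_k$ to $\cO_{k-1}$.
\item An element of $\cO_k$ whose two symbols vanish lies in
$\cO_{k+1}$.
\item If $U\in\cO_k$, then
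$\norm{\partial^\alpha U}_{L^2\cap L^\infty}\lesssim\eps^{k-|\alpha|}$.
For a profile $G$ we have $\norm{G(t,\cdot,\cdot,r/\eps)}\lesssim\eps^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Products are handled by the trace and Sobolev theorems. Since
$u\cdot\nabla r=0$ on $\Sigma$, the quotient $(u\cdot\nabla r)/r$ has
bounded derivatives for $r<\delta$. The only singular term produced by
$D$ is $\eps^{-1}(u\cdot\nabla r)G'=r^{-1}(u\cdot\nabla r)ZG'$, which is
therefore a profile. This gives (a). If $G|_{r=0}=0$, then
$G=r\widetilde G=\eps Z\widetilde G$ with a profile $\widetilde G$, which
gives (b). Item (c) follows from
$\int_0^\infty(1+r/\eps)^{-2}dr=\eps$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $A\in A_0+\cO_1$ be real and vanish on $\Sigma$. Then $A$ is
comparable to $\min\{1,r/\eps\}$, and
\[
 \norm{A/A_0-1}_{L^\infty}\lesssim\eps,\qquad
 \norm{\nabla(A/A_0)}\lesssim\eps^{1/2}.
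\]
If $U\in\cO_k$ vanishes on $\Sigma$, then $U/A$ is smooth up to the
boundary and
$\norm{\partial^\alpha(U/A)}_{L^2\cap L^\infty}\lesssim\eps^{k-|\alpha|}$.
\end{lemma}
\begin{proof}
In the strip $r\le\eps$ we write
$U/Z=\int_0^1(\eps\partial_rU)(t,s,\lambda r)\,d\lambda$. Hence
$\partial^\alpha(U/Z)=O(\eps^{k-|\alpha|})$ in $L^\infty$ and in
$L^2(\Sigma)$, uniformly in $r\le\eps$. Likewise
$\partial^\alpha(A_0/Z)=O(\eps^{-|\alpha|})$ there. We have $A_0/Z\ge c>0$
in the strip and $A_0\ge c$ outside it. Taking $U=A-A_0$ gives
$A/A_0=1+O(\eps)$, and the quotient rule gives the last assertion.

For $U=A-A_0$ the function $\nabla(U/A_0)$ is bounded in $L^2(\Sigma)$ for
$r\le\eps$. For $r\ge\eps$ it is bounded by a multiple of
$|\nabla U|+(1+\eps^{-1}e^{-cr/\eps})|U|$. Both regions contribute
$O(\eps^{1/2})$ to its $L^2$-norm.
\end{proof}

\subsection{Two equations on the half-line}
From now on $\cA$ denotes the function~\eqref{eq:cA} with $a=a(t,s)$.

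\begin{lemma}\label{lem:ode}
Let $G$ be a boundary profile and $h\in\cH_\Sigma$.
\begin{enumerate}
\item There is a boundary profile $B$ with
$-\frac12B''+(3\cA^2-\rho)B=G$ and $B|_{Z=0}=h$.
\item Put $g:=-2\rho^{-1}\int_0^\infty\cA G\,dZ\in\cH_\Sigma$. There is a
boundary profile $\Theta$ with
$(g+\Theta')\cA'+\frac12\cA\Theta''=-G$. If $G|_{Z=0}=0$, then
$g+\Theta'|_{Z=0}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The positive function $p=\sech^2(aZ)$ is a multiple of $\cA'$, so it
solves the homogeneous equation. We take
\[
 B(Z)=hp(Z)+2p(Z)\int_0^Zp(\zeta)^{-2}\int_\zeta^\infty pG\,dZ'\,d\zeta.
\]
Since $p$ is comparable to $e^{-2aZ}$, this decays faster than any power
of $Z$. Differentiation in $(t,s)$ only adds polynomial factors, and
higher derivatives in $Z$ are controlled by the equation.

(b) Let $Y:=-2\cA^{-2}\int_0^Z\cA G$. The integral vanishes to second
order at $Z=0$, so $Y$ is smooth, with $Y(0)=-G(0)/\rho$. We have
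$Y\cA'+\frac12\cA Y'=(\cA^2Y)'/(2\cA)=-G$, and $Y-g$ is a boundary
profile. Take $\Theta:=-\int_Z^\infty(Y-g)$.
\end{proof}

\subsection{The acoustic problem}
Put $\enorm{\theta(t)}:=\norm{\theta(t)}_{H^1}+\norm{D\theta(t)}$. The next
lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:acoustic}
\begin{enumerate}
\item For real $F\in\cH$, $g\in\cH_\Sigma$ and any $\eta>0$ there is a
real $\theta\in\cH$ with $\sfL\theta=F$, $\partial_r\theta|_\Sigma=g$ and
$\enorm{\theta(0)}\le\eta$.
\item If $\theta\in\cH$, $\sfL\theta=0$ and $\partial_r\theta|_\Sigma=0$,
then $\enorm{\theta(t)}\le C\enorm{\theta(0)}$ on $[0,T]$.
\end{enumerate}
\end{lemma}

Let $\theta_\eta$ be the solution of~\eqref{eq:theta} given by (a). By
(b), these functions converge as $\eta\to0$ to a weak solution with zero
Cauchy data. This limit is $\theta_*$, and
\begin{equation}\label{eq:thetaeta}
 \sup_t\enorm{\theta_\eta(t)-\theta_*(t)}\le C\eta.
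\end{equation}

\section{Approximate solutions}

For real functions $A$ and $\Phi$ define
\begin{align*}
 P(A,\Phi)&:=\bigl(\partial_t\Phi+\tfrac12|\nabla\Phi|^2+A^2-1\bigr)A
 -\tfrac{\eps^2}2\Delta A,\\
 Q(A,\Phi)&:=\partial_tA+\nabla\Phi\cdot\nabla A+\tfrac12A\Delta\Phi.
\end{align*}
With $f(\psi):=(|\psi|^2-1)\psi$, the function $\pa=Ae^{i\Phi/\eps}$ has
the residual
\begin{equation}\label{eq:R}
 R:=i\eps\partial_t\pa+\tfrac{\eps^2}2\Delta\pa-f(\pa)
 =-(P-i\eps Q)e^{i\Phi/\eps}.
\end{equation}

\begin{proposition}\label{prp:app}
Let $\theta\in\cH$ be a real solution of~\eqref{eq:theta} and let
$K\ge2$. There are real functions $A$ and $S_\eps$ with the following
properties, where $P$ and $Q$ are evaluated at $(A,S_\eps)$.
\begin{enumerate}
\item $A-A_0\in\cO_1$, with outer symbol $-D\theta/(2a)$.
\item $S_\eps-S-\eps\theta\in\cO_2$, with an inner symbol that depends
only on $(\rho,S)$.
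\item $P\in\cO_{K+1}$ and $Q\in\cO_K$.
\item $A=\partial_rS_\eps=P=Q=0$ on $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge1$ we say that a pair $(A,\Phi)$ has property $(\mathrm I_k)$ if
\[
 A-A_0\in\cO_1,\quad\Phi-S\in\eps\cH+\cO_2,\quad
 A=\partial_r\Phi=0\ \text{on }\Sigma,\quad P\in\cO_k,\quad Q\in\cO_{k-1},
\]
and the outer symbol of $Q\in\cO_{k-1}$ is zero. For such a pair
$Q=\partial_r\Phi\,\partial_rA=0$ on $\Sigma$. Moreover,
\begin{equation}\label{eq:Phi}
 \nabla\Phi-u\in\cO_1,\qquad\Delta\Phi\in\cO_0,\qquad
 \partial_t\Phi+\tfrac12|\nabla\Phi|^2-1+\rho\in\cO_1.
\end{equation}

\emph{Step 1: the pair $(A_0,S)$ has property $(\mathrm I_1)$.}
By~\eqref{eq:Euler},
\[
 P(A_0,S)=(A_0^2-\rho)A_0-\tfrac{\eps^2}2\Delta A_0,\qquad
 Q(A_0,S)=aD\tau_\eps.
\]
The terms of order zero in $P$ cancel near $\Sigma$ by~\eqref{eq:cA}. The
outer parts of $P$ and $Q$ are $-\frac12\eps^2\Delta a$ and $0$. It remains
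to check square integrability along $\Sigma$, which is automatic if
$\Sigma$ is compact. In the half-space each remaining term contains a
derivative of $a$ or the factor $(u\cdot\nabla r)/r$. Here
$u\cdot\nabla r\in\cH$, because the boundary condition forces $u_\infty$
to be tangential. This proves $(\mathrm I_1)$. Since
$Da=-\frac12a\Delta S$, the inner symbol of $Q$ is
\begin{equation}\label{eq:GQ}
 \rho\,Z\sech^2(aZ)\,\bigl(\partial_r^2S-\tfrac12\Delta S\bigr)\big|_\Sigma.
\end{equation}

\emph{Step 2: from $(\mathrm I_k)$ to $(\mathrm I_{k+1})$.}
Let $F^P,G^P$ be the symbols of $P\in\cO_k$. Let $G^Q$ be the inner symbol
of $Q\in\cO_{k-1}$, and let $F^Q$ be the coefficient of $\eps^k$ in its
outer part. We add to $A$ and $\Phi$ the corrections
\[
 \eps^k(a_k+\chi B_k)\qquad\text{and}\qquad
 \eps^kS_k+\eps^{k+1}\chi\Theta_{k+1},
\]
where $a_k,S_k\in\cH$ and $B_k,\Theta_{k+1}$ are boundary profiles. By
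Lemma~\ref{lem:rules} and~\eqref{eq:Phi}, the change of $P$ is, modulo
$\cO_{k+1}$,
\[
 \eps^k\bigl[A_0\,DS_k+(3A_0^2-\rho)(a_k+\chi B_k)
 -\tfrac12\chi B_k''\bigr].
\]
The change of $Q$ lies in $\cO_{k-1}$. It has zero outer symbol and inner
symbol $(\partial_rS_k|_\Sigma+\Theta_{k+1}')\cA'+\frac12\cA\Theta_{k+1}''$.
The outer part of this change is
\[
 \eps^k\bigl[Da_k+\tfrac12a_k\Delta S+\nabla S_k\cdot\nabla a
 +\tfrac12a\Delta S_k\bigr]+O(\eps^{k+1}).
\]
We choose the four unknowns in the following order.

First, Lemma~\ref{lem:ode}(b) with $G=G^Q$ gives $g$ and $\Theta_{k+1}$.
Since $Q=0$ on $\Sigma$, we have $G^Q|_{Z=0}=0$ and hence
$g+\Theta_{k+1}'|_{Z=0}=0$.

Second, we cancel $F^P$ and $F^Q$. In terms of $b:=2aa_k$ this means
\[
 DS_k+b=-F^P/a,\qquad
 \partial_tb+\dv(bu+\rho\nabla S_k)=-2aF^Q,
\]
and we impose $\partial_rS_k|_\Sigma=g$. Eliminating $b$ gives
$\sfL S_k=F$ with some $F\in\cH$. Lemma~\ref{lem:acoustic}(a) provides
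$S_k$, and the first equation defines $a_k$.

Third, Lemma~\ref{lem:ode}(a) gives $B_k$ with $B_k|_{Z=0}=-a_k|_\Sigma$
and
\[
 -\tfrac12B_k''+(3\cA^2-\rho)B_k
 =-G^P-(\cA-a)DS_k|_\Sigma-3(\cA^2-\rho)a_k|_\Sigma.
\]

These choices preserve both boundary conditions, and by
Lemma~\ref{lem:rules}(b) the corrected pair has property
$(\mathrm I_{k+1})$.

\emph{Step 3: the first corrector.}
For $k=1$ we have $F^P=F^Q=0$. From~\eqref{eq:GQ} and
$\int_0^\infty\zeta\tanh\zeta\,\sech^2\zeta\,d\zeta=\frac12$ we find
$g=(\frac12\Delta S-\partial_r^2S)/a$. This equals $g_0$, because
$\Delta S=\partial_r^2S+\Delta_\Sigma S$ on $\Sigma$. We may therefore
take $S_1=\theta$, and then $2aa_1=-D\theta$. The profile $\Theta_2$ is
determined by~\eqref{eq:GQ} alone. This gives (a) and (b).

\emph{Step 4: the trace of $P$.}
Take a pair with property $(\mathrm I_{K+1})$ and put $S_\eps:=\Phi$. The
trace $\pi_\eps:=P|_\Sigma$ is a polynomial in $\eps$ with coefficients in
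$\cH_\Sigma$, and it is divisible by $\eps^{K+1}$. Add
$\chi\pi_\eps Z^2e^{-Z}\in\cO_{K+1}$ to $A$. This changes $P$ and $Q$ by
elements of $\cO_{K+1}$, and it changes $P|_\Sigma$ by $-\pi_\eps$. Now
(c) and (d) hold.
\end{proof}

\begin{remark}
Any other solution in $\cH$ of the problem for $S_k$ would do as well. The
mean curvature of $\Sigma$, which produces the Robin coefficient
in~\cite{LP25}, enters the equation for $B_1$ through the term
$-\frac12(\Delta r)\cA'$ in $G^P$.
\end{remark}

We fix $\pa:=Ae^{iS_\eps/\eps}$ and introduce
\[
 m:=A^2,\qquad\omega:=\frac{P-i\eps Q}{A},\qquad\sigma:=\frac{2Q}{A},\qquad
 D_\eps:=\partial_t+\nabla S_\eps\cdot\nabla.
\]
Thus
\begin{equation}\label{eq:rel}
 R=-\omega\pa,\qquad\Im\omega=-\tfrac\eps2\sigma,\qquad
 \partial_tm+\dv(m\nabla S_\eps)=\sigma m.
\end{equation}
Proposition~\ref{prp:app} and Lemma~\ref{lem:div} give
\begin{equation}\label{eq:bounds}
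\begin{gathered}
 \norm{\partial^\alpha\omega}_{L^2\cap L^\infty}
 +\norm{\partial^\alpha R}\lesssim\eps^{K+1-|\alpha|},\qquad
 \norm\sigma_{L^2\cap L^\infty}\lesssim\eps^K,\\
 |\partial^\alpha\pa|\lesssim\eps^{-|\alpha|},\qquad
 \eps^2|\Delta A/A|\lesssim1.
\end{gathered}
\end{equation}
The last bound follows by dividing the definition of $P$ by $A$. We also
have
\[
 \nabla^2S_\eps=\nabla^2S+\chi\Theta_2''\,\nabla r\otimes\nabla r+O(\eps).
\]
Hence, for small $\eps$,
\begin{equation}\label{eq:C0}
 \norm{\nabla^2S_\eps}_{L^\infty}+\norm A_{L^\infty}\le C_0.
\end{equation}
Here and below, $C_0$ denotes constants that depend only on $\Omega$, $T$
and $(\rho,S)$, and not on $\theta$ or $K$.

\section{The identification operator and the relative energy}

Multiplication by $\pa$ is a refined version of the operator $\sfJ_\eps$.
It maps functions $v$ that satisfy no boundary condition to functions
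vanishing on $\Sigma$. Given $\psi=\pa+w$ with $w\in H^1_0(\Omega)$, we
write $\psi=\pa v$ and define
\begin{equation}\label{eq:E}
 E:=\int_\Omega m\Bigl(\frac{\eps^2}2|\nabla v|^2
 +\frac m2(|v|^2-1)^2\Bigr)
 =\frac{\eps^2}2\norm{A\nabla v}^2+\frac12\norm{|\psi|^2-m}^2.
\end{equation}

\begin{lemma}\label{lem:gs}
For $w\in H^1_0(\Omega)$ we have
\[
 \eps\norm{A\nabla v}\lesssim\eps\norm{\nabla w}+\norm w,\qquad
 \eps\norm{\nabla w}\lesssim\eps\norm{A\nabla v}+\norm w.
\]
\end{lemma}
\begin{proof}
By density we may take $w\in C_c^\infty(\Omega)$. The function
$W:=e^{-iS_\eps/\eps}w=A(v-1)$ satisfies
$|\nabla W|^2=m|\nabla v|^2+\nabla A\cdot\nabla(A|v-1|^2)$. Therefore
\[
 \norm{A\nabla v}^2=\norm{\nabla W}^2+\int_\Omega\frac{\Delta A}A|W|^2.
\]
Now use~\eqref{eq:bounds} and the boundedness of $\nabla S_\eps$.
\end{proof}

In terms of $w$, equation~\eqref{eq:GP} reads
\begin{equation}\label{eq:w}
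 i\eps\partial_tw+\tfrac{\eps^2}2\Delta w=f(\pa+w)-f(\pa)-R.
\end{equation}
Since $d\le3$ and $R=0$ on $\Sigma$, the right-hand side is locally
Lipschitz on $H^2\cap H^1_0$, the domain of the Dirichlet Laplacian. By the
contraction principle, each initial value in this space has a unique
maximal solution. It continues as long as $\norm w_{H^2}$ stays bounded.
This is the notion of solution used in the introduction, because
$\pa-\Psi_\eps$ belongs to $\cH$ and vanishes on $\Sigma$.

The next identity is the core of the proof. Its right-hand side contains
no derivative of the weight $m$.

\begin{lemma}\label{lem:id}
Every solution of~\eqref{eq:GP} satisfies
\begin{equation}\label{eq:id}
\begin{split}
 \frac{dE}{dt}={}&-\eps^2\int_\Omega m\sum_{j,k}
 \partial_j\partial_kS_\eps\,\partial_j\bar v\,\partial_kv
 -\frac12\int_\Omega\Delta S_\eps\,(|\psi|^2-m)^2\\
 &+\eps\int_\Omega m\Im\bigl(v\nabla\bar v\cdot\nabla\omega\bigr)
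 -\int_\Omega\sigma m\,(|\psi|^2-m)
\end{split}
\end{equation}
and
\begin{equation}\label{eq:mass}
 \frac d{dt}\norm w^2\le\frac2\eps\norm A_{L^\infty}\norm w
 \bigl(\sqrt{2E}+\norm\omega\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 \sfN:=-\frac{\eps^2}{2m}\dv(m\nabla v)+m(|v|^2-1)v.
\]
We insert $\psi=\pa v$ into~\eqref{eq:GP} and use
$\nabla\pa/\pa=\nabla A/A+i\nabla S_\eps/\eps$ together
with~\eqref{eq:rel}. All terms in which $v$ is not differentiated combine
into the residual and the nonlinearity, and we obtain
\begin{equation}\label{eq:v}
 i\eps D_\eps v=\sfN+\omega v.
\end{equation}

For the moment, let $w$ be any smooth function of bounded support that
vanishes on $\Sigma$, not necessarily a solution. Then $v$ is smooth up to
the boundary. No boundary terms arise below, because $m=0$ on $\Sigma$.
By~\eqref{eq:rel} we have $D_\eps m=(\sigma-\Delta S_\eps)m$, and
$\frac d{dt}\int mh=\int m(D_\eps h+\sigma h)$ for smooth $h$ of bounded
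support. We apply this to the bracket in~\eqref{eq:E} and use
$D_\eps\nabla v=\nabla D_\eps v-(\nabla^2S_\eps)\nabla v$. After one
integration by parts,
\begin{equation}\label{eq:pre}
\begin{split}
 \frac{dE}{dt}={}&2\Re\int m\,\overline\sfN\,D_\eps v
 -\eps^2\int m\sum_{j,k}\partial_j\partial_kS_\eps\,
 \partial_j\bar v\,\partial_kv
 -\frac12\int\Delta S_\eps\,m^2(|v|^2-1)^2\\
 &+\frac{\eps^2}2\int\sigma m|\nabla v|^2+\int\sigma m^2(|v|^2-1)^2.
\end{split}
\end{equation}
Another integration by parts, with $\Im\omega=-\eps\sigma/2$, gives
\begin{equation}\label{eq:pre2}
 \frac2\eps\Im\int m\,\overline\sfN\,\omega v
 =-\frac{\eps^2}2\int\sigma m|\nabla v|^2
 +\eps\int m\Im(v\nabla\bar v\cdot\nabla\omega)
 -\int\sigma m^2(|v|^2-1)|v|^2.
\end{equation}
In the same way,
\begin{equation}\label{eq:pre3}
\begin{gathered}
 \frac d{dt}\norm w^2=\int\sigma m|v-1|^2+2\Re\int m(\bar v-1)D_\eps v,\\
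 \Im\int m(\bar v-1)\sfN=-\int m^2(|v|^2-1)\Im v.
\end{gathered}
\end{equation}
With $W$ as in the proof of Lemma~\ref{lem:gs}, we have
\[
 A^{-1}\dv(m\nabla v)=\Delta W-\frac{\Delta A}AW,\qquad
 AD_\eps v=D_\eps W-\tfrac12(\sigma-\Delta S_\eps)W.
\]
So, for fixed $\eps$, the functions $A\sfN$, $AD_\eps v$ and $A\nabla v$
depend continuously in $L^2$ on
$(w,\partial_tw)\in(H^2\cap H^1_0)\times L^2$. By approximation,
\eqref{eq:pre}--\eqref{eq:pre3} extend to all
$w\in C(H^2\cap H^1_0)\cap C^1(L^2)$.

Now let $\psi$ be a solution. By~\eqref{eq:v}, the first term on the right
of~\eqref{eq:pre} equals the left-hand side of~\eqref{eq:pre2}. Combining
the two formulas proves~\eqref{eq:id}. Inserting~\eqref{eq:v}
into~\eqref{eq:pre3}, we see that the terms with $\sigma$ cancel, and
\[
 \frac d{dt}\norm w^2=-\frac2\eps\int m^2(|v|^2-1)\Im v
 +\frac2\eps\Im\int m\omega(\bar v-1).
\]
Since $A|\Im v|\le A|v-1|=|w|$, this implies~\eqref{eq:mass}.
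\end{proof}

\begin{proposition}\label{prp:stab}
On its interval of existence, every solution of~\eqref{eq:GP} satisfies
\[
 E(t)^{1/2}\le C_0E(0)^{1/2}+O(\eps^K),\qquad
 \norm{w(t)}\le\norm{w(0)}+\frac{C_0}\eps E(0)^{1/2}+O(\eps^{K-1}).
\]
The error terms do not depend on the solution.
\end{proposition}
\begin{proof}
By~\eqref{eq:C0}, the first line of~\eqref{eq:id} is at most $C_0E$. The
second line is at most
$E+\frac12\norm{\psi\nabla\omega}^2+\frac12\norm{\sigma m}^2$. Moreover,
\[
 \norm{\psi\nabla\omega}^2
 =\int(|\psi|^2-m)|\nabla\omega|^2+\int m|\nabla\omega|^2
 \le E+\tfrac12\norm{\nabla\omega}_{L^4}^4+C_0\norm{\nabla\omega}^2.
\]
Thus $dE/dt\le C_0E+O(\eps^{2K})$ by~\eqref{eq:bounds}. Gronwall's lemma
and~\eqref{eq:mass} complete the proof.
\end{proof}

\section{Convergence for well-prepared data}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $K=n+2$, so that $\norm{\partial_t^jR}_{H^1}\lesssim\eps^n$ for
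$j\le2$. Put $\kappa:=\eps^{n-2}$.

\emph{Step 1: the $H^1$-bound.}
Lemma~\ref{lem:gs} and the embedding $H^1\subset L^4$ give
$E(0)\lesssim\eps^{2n}$. By Proposition~\ref{prp:stab},
$E\lesssim\eps^{2n}$ and $\norm w\lesssim\eps^{n-1}$ on the interval of
existence. Using Lemma~\ref{lem:gs} again, we get
\begin{equation}\label{eq:H1}
 \norm w_{H^1}\lesssim\kappa.
\end{equation}

\emph{Step 2: an energy for $z:=\partial_tw$.}
The real-linear map $f'(\psi)z=(2|\psi|^2-1)z+\psi^2\bar z$ is symmetric
for the product $(z_1,z_2):=\Re\int\bar z_1z_2$.
Differentiating~\eqref{eq:w} shows that $z$ is the mild solution in $L^2$
of
\begin{equation}\label{eq:z}
 i\eps\partial_tz+\tfrac{\eps^2}2\Delta z=f'(\psi)z+q,\qquad
 q:=\bigl(f'(\psi)-f'(\pa)\bigr)\partial_t\pa-\partial_tR.
\end{equation}
The assumptions on $w_0$ and~\eqref{eq:w} give $z(0)\in H^1_0$ and
$\norm{z(0)}_{H^1}\lesssim\kappa$. The operator $f'(\psi)$ is bounded on
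$L^2$ and on $H^1_0$, continuously in $t$, and $q\in C(H^1_0)$. Uniqueness
for the linear equation~\eqref{eq:z} therefore yields
$z\in C(H^1_0)\cap C^1(H^{-1})$. Define
\[
 Y:=\tfrac{\eps^2}2\norm{\nabla z}^2+(z,f'(\psi)z)+2(z,q).
\]
Let $h\in C(H^1_0)$ be the right-hand side of~\eqref{eq:z}. By Duhamel's
formula, the first term of $Y$ has derivative
$-\eps(\nabla z,i\nabla h)$. By~\eqref{eq:z} this equals
$-2(\partial_tz,h)$, understood as a pairing of $H^{-1}$ with $H^1_0$.
Hence
\begin{equation}\label{eq:Y}
 \frac{dY}{dt}=\bigl(z,[\partial_tf'(\psi)]z\bigr)+2(z,\partial_tq).
\end{equation}

\emph{Step 3: the bootstrap.}
Consider an interval $[0,t_1]$ on which $\norm w_{L^\infty}\le1$ and
$X:=\sup_{[0,t_1]}\norm z_{H^1}\le1$. From~\eqref{eq:w} and~\eqref{eq:H1}
we have $\norm z_{H^{-1}}\lesssim\kappa/\eps$, and so
\[
 \norm z^2\le\norm z_{H^{-1}}\norm z_{H^1}\lesssim\eps^{-1}\kappa X.
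\]
By~\eqref{eq:bounds},
\[
 |\partial_tf'(\psi)|\lesssim\eps^{-1}+|z|,\qquad
 \norm q\lesssim\eps^{-1}\kappa,\qquad
 \norm{\partial_tq}\lesssim\eps^{-1}\norm z+\eps^{-2}\kappa.
\]
Also
$\norm z_{L^3}^3\le\norm z\norm z_{L^4}^2\lesssim(\kappa/\eps)^{1/2}X^2$.
With~\eqref{eq:Y} we obtain
\[
 \bigl|Y-\tfrac{\eps^2}2\norm z_{H^1}^2\bigr|\lesssim\eps^{-1}\kappa X,
 \qquad
 \Bigl|\frac{dY}{dt}\Bigr|\lesssim\eps^{-2}\kappa X+(\kappa/\eps)^{1/2}X^2.
\]
Integration in time gives
\[
 \eps^2X^2\lesssim\eps^2\kappa^2+\eps^{-2}\kappa X+(\kappa/\eps)^{1/2}X^2.
\]
As $n\ge8$, we have $(\kappa/\eps)^{1/2}\le\eps^{5/2}$, so the last term
can be absorbed. Thus $X\lesssim\eps^{-4}\kappa$. The right-hand side
of~\eqref{eq:w} is $O(\kappa/\eps)$ in $H^1$. Elliptic regularity for the
Dirichlet problem now yields
\begin{equation}\label{eq:H3}
 \norm w_{H^3}\lesssim\norm{\Delta w}_{H^1}+\norm w
 \lesssim\eps^{-1}X+\eps^{-3}\kappa\lesssim\eps^{n-7}.
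\end{equation}
For small $\eps$, both bootstrap assumptions hold initially and are
strictly improved. By continuity, \eqref{eq:H3} holds on the whole
interval of existence, which is therefore $[0,T]$.

\emph{Step 4: the relative error.}
Since $H^3\subset W^{1,\infty}$ and $w=0$ on $\Sigma$,
Lemma~\ref{lem:div} gives
$|w|\lesssim\eps^{n-7}\min\{1,r\}\lesssim\eps^{n-7}A$. This
proves~\eqref{eq:A1}. Finally, $A/A_0=1+O(\eps)$ and
$S_\eps=S+\eps\theta+O(\eps^2)$ imply~\eqref{eq:A2}.
\end{proof}

\section{Convergence for data with the leading layer only}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $\eta>0$ and construct $\pa$ with $\theta=\theta_\eta$ and $K=2$. The
error terms below may depend on $\eta$, but $C_0$ does not. By
Proposition~\ref{prp:app} and Lemma~\ref{lem:rules}(c), uniformly in $t$,
\begin{equation}\label{eq:lead}
 \norm{\pa-e^{i\theta_\eta}\Psi_\eps}
 +\Bigl\|\frac{m-A_0^2}\eps+D\theta_\eta\Bigr\|
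 +\Bigl\|\frac{\nabla(S_\eps-S)}\eps-\nabla\theta_\eta\Bigr\|
 =O(\eps^{1/2}).
\end{equation}
Suppose first that $p_\eps=0$. At $t=0$ we then have
$v=(A_0/A)e^{-i(S_\eps-S)/\eps}$, and hence
\[
 m|\nabla v|^2=m|\nabla(A_0/A)|^2+\eps^{-2}A_0^2|\nabla(S_\eps-S)|^2.
\]
Lemma~\ref{lem:div}, \eqref{eq:lead} and
$\enorm{\theta_\eta(0)}\le\eta$ give
\[
 \eps^{-1}E(0)^{1/2}+\norm{w(0)}\le C_0\eta+o(1).
\]
By Lemma~\ref{lem:gs} and $H^1\subset L^4$, a general $p_\eps$ changes the
left-hand side by $O(\eps^{-1}\norm{p_\eps}_{H^1})=o(1)$.
Proposition~\ref{prp:stab} now shows that, uniformly on $I_\eps$,
\[
 \norm{\psi_\eps-\pa}+\eps^{-1}\norm{|\psi_\eps|^2-m}\le C_0\eta+o(1).
\]
Together with~\eqref{eq:lead} and~\eqref{eq:thetaeta}, this bounds the
upper limit of the supremum in the theorem by $C_0\eta$. Since $\eta$ is
arbitrary, the convergence follows.

Let $d=2$ and fix $\eps$. By Proposition~\ref{prp:stab} and
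Lemma~\ref{lem:gs}, $\norm w_{H^1}$ is bounded on $I_\eps$. The
Brezis--Gallou\"et inequality~\cite{BG80} then gives
$\norm w_{L^\infty}^2\le C\log(2+\norm w_{H^2})$. The right-hand side
of~\eqref{eq:w} is bounded in $H^2$ by
$C(1+\norm w_{L^\infty}^2)(1+\norm w_{H^2})$. Duhamel's formula and the
logarithmic Gronwall lemma bound $\norm w_{H^2}$ on $I_\eps$, so
$I_\eps=[0,T]$.
\end{proof}

\section{Absence of convergence without the phase shift}\label{sec:ex}

One might expect $\Psi_\eps$ itself to approximate the solution, since it
has the right initial value, the right boundary layer and the right Euler
flow. This fails at leading order.

\begin{proposition}
In the half-plane there is a flow satisfying Hypothesis~\ref{hyp} and a
time $t\in(0,T]$ such that the solution with $\psi_\eps(0)=\Psi_\eps(0)$
satisfies $\lim_{\eps\to0}\norm{\psi_\eps(t)-\Psi_\eps(t)}>0$.
\end{proposition}
\begin{proof}
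Let $\Omega=\{x_2>0\}$. Choose a real $\zeta\in C_c^\infty(\R^2)$ that is
even in $x_2$ and equals one near the origin. The Euler system on $\R^2$
is symmetrisable hyperbolic, so it has a smooth local solution with
$\rho(0)=1$ and $S(0)=x_2^2\zeta$. By uniqueness this solution is even in
$x_2$. Its restriction to $\Omega$ therefore satisfies
Hypothesis~\ref{hyp}. At $t=0$ and $x=0$ we have $g_0=-1$. The weak form
of~\eqref{eq:theta} is
\[
 \int_0^T\!\!\int_\Omega
 \bigl(D\theta_*\,D\varphi-\rho\nabla\theta_*\cdot\nabla\varphi\bigr)
 =\int_0^T\!\!\int_\Sigma\rho g_0\varphi,\qquad
 \varphi\in C_c^\infty((0,T)\times\overline\Omega).
\]
Hence $\theta_*(t)\ne0$ for some $t$. A non-zero function in $H^1(\Omega)$
cannot take all its values in $2\pi\mathbb Z$. By Theorem~\ref{thm:B}, the
limit in question equals $\norm{a(e^{i\theta_*(t)}-1)}>0$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:acoustic}}\label{app}

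\begin{proof}[Proof of Lemma~\ref{lem:acoustic}]
(a) On $\Sigma$ the coefficient of $\partial_r^2$ in $\sfL$ is
$(u\cdot\nabla r)^2-\rho=-\rho$, which is bounded away from zero. The
equation $\sfL\theta=F$ and the conditions $\theta=0$,
$\partial_r\theta=g$ therefore determine recursively all normal
derivatives of $\theta$ on $\Sigma$, as elements of $\cH_\Sigma$. Borel's
construction gives $\theta^\sharp\in\cH$ with these derivatives. Then
$F^\sharp:=F-\sfL\theta^\sharp$ vanishes to infinite order on $\Sigma$. It
remains to solve
\begin{equation}\label{eq:hom}
 \sfL\vartheta=F^\sharp,\qquad\partial_r\vartheta|_\Sigma=0,\qquad
 (\vartheta,D\vartheta)|_{t=0}\in C_c^\infty(\Omega)^2.
\end{equation}

The field $u$ is tangent to $\Sigma$, so its flow consists of
diffeomorphisms of $\overline\Omega$ with bounded derivatives. In the
coordinates given by this flow, \eqref{eq:hom} becomes
\[
 \partial_t(j\,\partial_t\vartheta)-\dv(M\nabla\vartheta)=jF^\sharp,
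 \qquad\nu\cdot M\nabla\vartheta|_\Sigma=0.
\]
The Jacobian $j$ and the symmetric matrix $M$ are uniformly positive, and
all their derivatives are bounded. We use the classical regularity theorem
for this conormal problem: if the source is in $\cH$, the Cauchy data are
in $H^\infty$ and the compatibility conditions of all orders hold, then
there is a solution in $\cH$. See~\cite{I68}; in all our domains it
follows from the variational theory of~\cite[Chapter~3]{LM72} by
differentiation in $t$ and elliptic regularity. The compatibility
conditions hold here, because every $\partial_t^k\vartheta(0)$ computed
from the equation vanishes to infinite order on $\Sigma$.

Since $\theta^\sharp(0)\in H^1_0$, we can choose the Cauchy data
in~\eqref{eq:hom} as close as we like to
$-(\theta^\sharp,D\theta^\sharp)|_{t=0}$ in $H^1\times L^2$. Then
$\theta=\theta^\sharp+\vartheta$ has the required properties.

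(b) It suffices to treat real $\theta$. Integration by parts, using
$u\cdot\nu=\partial_\nu\theta=0$ on $\Sigma$ and the continuity equation,
gives
\[
 \frac d{dt}\int\bigl((D\theta)^2+\rho|\nabla\theta|^2+\rho\theta^2\bigr)
 =\int\bigl(-\Delta S\,(D\theta)^2
 -2\rho\,\nabla\theta\cdot(\nabla^2S)\nabla\theta
 +2\rho\,\theta D\theta\bigr).
\]
Gronwall's lemma proves the claim.
\end{proof}

\end{document}
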